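# One Codebook for All Norms: Source Coding With Convex Distortion Side Information

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study lossy coding of a white Gaussian source when the distortion measure is known only at the encoder and may be any norm, or any even convex function of the error. We show that one fixed codebook comes within 0.1083… bit per sample of the best codebook designed for the distortion measure, simultaneously for all such measures and at all resolutions. The constant cannot be improved. A guarantee of this size was previously known only for quadratic distortion. We also show that when the distortion measure may depend on the source, the high-resolution penalty is one bit per sample, up to lower-order terms.

## 1 Introduction

In many compression systems the decoder is built before anyone knows which errors will matter. A storage format for neural network weights is fixed in hardware, while the cost of an error depends on the rest of the network. A database is compressed by an encoder that knows the likely queries and read by a decoder that does not. Such an encoder can change how it searches the codebook, but it cannot change the codebook.

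Martinian, Wornell and Zamir [1, 2] modeled this situation as source coding with distortion side information. When the side information is independent of the source, they showed that withholding it from the decoder costs nothing for uniform sources on groups, and asymptotically nothing at high resolution. At finite resolution there is generally a loss, which they bounded for scaled quadratic distortion. Recently Harbuzova, Ordentlich and Polyanskiy [3] showed that, for a Gaussian source, a single codebook loses at most 0.11 bit per sample simultaneously for all quadratic forms.

Less is known beyond quadratic distortion. Mahmood and Wagner [4] and Merhav [5] obtain universality over additive distortion measures on finite alphabets. Kontoyiannis and Zamir [6] bound the loss of one random codebook ensemble for general difference distortion measures, but their entropy coder is adapted to the distortion measure. We are not aware of a result for all norms.

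Two obstacles separate that problem from the quadratic one. First, a general norm has no formula like water-filling for its rate-distortion function, and replacing it by a Euclidean norm can distort it by a factor $\sqrt n$. Second, the argument of [3] takes a union bound over $\exp(\mathrm{poly}(n))$ quadratic forms, whereas the number of essentially different norms is doubly exponential in $n$.

In this paper we show that, nevertheless, the worst-case penalty over all even convex distortion measures is the one already seen in the quadratic case. Section 2 gives examples that explain the constant and the hypotheses. Section 3 defines the problem. Section 4 states the results and describes the codebook. The proofs are in Appendix A.

## 2 Examples

### 2.1 Two Kinds of Samples

Suppose unit-variance Gaussian samples are quantized with an i.i.d. $\mathcal N(0,1/s)$ codebook. A sample that must be reproduced very accurately costs $\frac12(s-1-\ln s)$ nats more than it would with a matched codebook. This favors $s=1$.

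Now consider a sample that only needs mean-square error 1. An informed decoder outputs zero at no cost, but a typical codeword gives error $1+1/s$. Making the error a unit Gaussian whose correlation with the source is $\rho$ costs
$$\tfrac12\left[2s(1-\rho)-1-\ln s-\ln(1-\rho^2)\right]$$
nats, which is least when $s=\rho/(1-\rho^2)$. This favors large $s$.

The two costs are equal for the following constants, which we fix from now on. Let $r=1.2263\ldots$ be the positive root of
$$2r-\ln(1+r)=\sqrt{r(1+r)}. \tag{1}$$
The root is unique because the left side is convex, the right side is concave, and both vanish at zero. Put
$$s=\sqrt{r(1+r)},\qquad \rho=\sqrt{\frac r{1+r}},\qquad \kappa=\frac{s-1-\ln s}{2}.$$
Then $1/s=0.605\ldots$ and $\kappa=0.07508\ldots$ nats, or $0.1083\ldots$ bit. Two-level examples of this kind are the worst quadratic cases in [3].

### 2.2 Cones

Some restriction on the distortion measure is needed. Suppose the acceptable errors in $\mathbb R^n$ form a circular cone of small half-angle $\vartheta$. If the decoder knows the axis, one distant codeword succeeds with probability close to one.

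If it does not, a given error is acceptable for at most a fraction $(\sin\vartheta)^{n-1}$ of the axes. The penalty per sample is then unbounded as $\vartheta\to0$. The same holds for a double cone. The cone is convex and the double cone is symmetric, so neither property alone suffices.

## 3 Problem Model

The source is $X\sim\mathcal N(0,I_n)$. We write $\gamma$ for its law and its density, and $h_0=\frac n2\ln(2\pi e)$ for its entropy. We write $\mu$ for the law and density of $\mathcal N(0,I_n/s)$. Rates are in nats, and $|\cdot|$ is the Euclidean norm.

The side information $q$ is independent of $X$ and selects the distortion measure
$$d(x,\hat x,q)=V_q(x-\hat x).$$
Each $V_q:\mathbb R^n\to[0,\infty)$ is even and convex, and $d$ is jointly measurable. We do not assume that $V_q$ is a sum over coordinates. Examples include the largest error over a set of linear queries and the operator norm of a matrix error.

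For independent copies of $(X,q)$, the rate-distortion functions with $q$ at the encoder only and at both ends are [1]
$$R_{\rm ENC}(D)=\inf I(X,q;\hat X),\qquad R_{\rm BOTH}(D)=\inf I(X;\hat X\mid q).$$
Both infima are over test channels with $E\,d\le D$. Let $D_{\min}=\inf\{D:R_{\rm BOTH}(D)<\infty\}$.

We also consider a stronger requirement, in which there is a single source vector and the distortion measure is chosen after the codebook. A *distortion ball* is a closed convex set $K=-K$ of acceptable errors, such as $\{z:V_q(z)\le D\}$. A codebook $C$ succeeds with probability $\gamma(C+K)$. We call $K$ *$(M,\delta)$-feasible* if some codebook of at most $M$ points, designed for $K$, succeeds with probability at least $\delta$.

## 4 Main Results

### 4.1 Rate-Distortion Trade-Offs

Our first theorem bounds the loss in the model of [1] at every resolution.

**Theorem 1.** *For every $n\ge1$, every distribution of $q$, and every $D>D_{\min}$,*
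$$R_{\rm ENC}(D)\le R_{\rm BOTH}(D)+\kappa n .$$

Our main result is that one codebook attains this bound for all distortion balls at once.

**Theorem 2.** *Fix $\delta\in(0,1/2)$, let $n\ge n_0(\delta)$, and put $\Delta=20\delta^{-1}\sqrt{n\ln n}$. Draw $c_1,c_2,\dots$ independently from $\mu$, and let $C_M$ consist of the first*
$$N=\left\lceil M e^{\kappa n+14\Delta}\right\rceil$$
*of them. With probability at least $1-\exp(-e^{\Delta})$, the following holds. For every integer $1\le M\le\exp(e^{\sqrt n})$ and every $(M,\delta)$-feasible distortion ball $K$,*
$$\gamma(C_M+K)\ge1-\delta .$$

The corresponding statement for mean distortion has the same form as the guarantee in [3].

**Corollary 1.** *For such a sequence of codewords and every seminorm $\|\cdot\|$,*
$$E\min_{c\in C_M\cup\{0\}}\|X-c\|^2\le\frac1{1-\delta}\inf_{|C'|\le M}E\min_{c\in C'}\|X-c\|^2+O(\sqrt\delta)\,E\|X\|^2,$$
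*with an absolute implied constant.*

No codebook achieves a smaller constant. This is the easy direction, and it follows by randomly rotating the example of Section 2.1.

**Theorem 3.** *For every $\kappa'<\kappa$ there is a rate $R$ with the following property. For any codebooks $C_n\subset\mathbb R^n$ with at most $e^{n(R+\kappa')}$ points, there are distortion balls $K_n$ that are $(\lceil e^{nR}\rceil,1-o(1))$-feasible and satisfy $\gamma(C_n+K_n)\to0$.*

### 4.2 The Penalty for Dependence on the Source

Perceptual effects such as masking make the distortion measure depend on the signal. In the extreme case, each source vector comes with an arbitrary convex set of acceptable reconstructions, and the codebook must meet that set.

Let $N_n(\epsilon)$ be the least number of points meeting every convex subset of $[0,1]^n$ of volume at least $\epsilon$. The benchmark is the sphere-covering count $1/\epsilon$. Estimating $N_n(\epsilon)$ is the Danzer–Rogers problem. The standard reduction to ellipsoids gives $N_n(\epsilon)\le n^{O(n)}\epsilon^{-1}\ln(1/\epsilon)$; see [7].

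**Theorem 4.** *For $n\ge8$ and $0<\epsilon\le n^{-2n}$,*
$$\frac{2^{n-5}}{\epsilon}\le N_n(\epsilon)\le O(n^8)\,\frac{2^n}{\epsilon}\ln\frac1\epsilon .$$
*The lower bound holds even for centrally symmetric sets.*

The penalty is therefore $1+o(1)$ bit per sample whenever $\ln\ln(1/\epsilon)=o(n)$. In contrast, independent side information costs nothing at high resolution [1]. We do not settle the classical question of whether the factor $\ln(1/\epsilon)$ can be removed in fixed dimension.

### 4.3 Quantizer Design

The codebook in Theorem 2 is Gaussian with variance $0.605\ldots$ at every rate and for every distortion measure. The encoder sends the index of any acceptable codeword. We do not give an efficient way to find one.

To analyze this codebook, we turn the error of an arbitrary informed system into a vector $Z$ that is dominated by $X$ on even convex functions. We then need to correlate $Z$ with a Gaussian-dominated vector while spending little information. One method adds Gaussian noise to $Z$, and works well when $Z$ is cheap to describe. Another uses the innovations of a noisy observation of $Z$, as in Schalkwijk–Kailath feedback coding [8] and stochastic localization [9], and works well when $Z$ is expensive to describe.

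We switch from the first method to the second at a random time. For one particular law of that time, every term that depends on the shape of $Z$ cancels exactly. The result is a sharp inequality for entropic optimal transport under convex domination. These two notions were combined for a different purpose in [10].

To handle all distortion balls at once, we view the codebook as generating a Cayley graph and use its expansion, in the spirit of [11, 12]. Only a smooth weight on this graph needs to be discretized. Low-degree Hermite approximation, used in [13] to learn convex sets, shows that few weights suffice.

## A Proofs

Let $\mathcal F$ be the class of smooth even functions $f$ with $0\preceq\nabla^2f\preceq sI$. These satisfy $|\nabla f(x)|\le s|x|$, so the Gaussian Poincaré inequality gives
$$\operatorname{Var}f(X)\le s^2n. \tag{2}$$

Let $V:\mathbb R^n\to[0,\infty]$ be even, convex, lower semicontinuous, and finite near the origin. Define
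$$W_V(x)=-\ln\int e^{-V(z)}\mu(x-z)\,dz,$$
$$U(x)=\tfrac s2|x|^2-W_V(x)=\tfrac n2\ln\tfrac s{2\pi}+\ln\int e^{s\langle x,z\rangle-\frac s2|z|^2-V(z)}dz. \tag{3}$$
The function $W_V$ is convex by Prékopa's theorem, and $U$ is convex because it is a log-Laplace transform. Hence both belong to $\mathcal F$.

For a set $A$ with $\gamma(A)>0$, let $X_A$ denote $X$ conditioned on $A$.

**Lemma 1.** *Suppose $I(X_A;Y)<\infty$. There is a random vector $Z$ with $h(Z)\ge h(X_A)-I(X_A;Y)$ such that*
$$E\phi(Z)\le E\phi(X_A)\qquad\text{and}\qquad E\phi(Z)\le E\phi(X_A-Y)$$
*for every even, convex, lower semicontinuous $\phi$, possibly taking the value $+\infty$.*

*Proof.* For almost every $y$, the law $P_y$ of $X_A$ given $Y=y$ has a density, finite entropy and a finite second moment. Given $Y=y$, choose $X_1,X_2\sim P_y$ so that $(X_1,-X_2)$ is the optimal coupling for quadratic cost. This can be done measurably in $y$ [14, Cor. 5.22].

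Put $Z=(X_1-X_2)/2$. Entropy is concave along displacement interpolation [15], so $h(Z\mid Y=y)\ge h(P_y)$. Hence $h(Z)\ge h(X_A\mid Y)$. The two inequalities follow from convexity and evenness, since also $Z=\frac12[(X_1-Y)-(X_2-Y)]$. ∎

The next lemma is the central inequality.

**Lemma 2.** *Suppose $Z$ has finite entropy and $E\phi(Z)\le E\phi(X_A)$ for all even convex $\phi$. Then for every $V$ as above,*
$$EW_V(X)\le h_0-h(Z)+EV(Z)+\kappa n+\eta,\qquad \eta=s\sqrt{n\,\frac{1-\gamma(A)}{\gamma(A)}}.$$

*Proof.* We may assume $EV(Z)<\infty$. Put $k=E|Z|^2$, which is finite by hypothesis. Observe $\xi_t=tZ+B_t$ for $0\le t\le r$, where $B$ is an independent Brownian motion. Define
$$\hat Z_u=E[Z\mid\xi_{[0,u]}],\qquad \mathrm{mmse}(u)=E|Z-\hat Z_u|^2,\qquad \hat B_t=\xi_t-\int_0^t\hat Z_u\,du .$$
The innovations process $\hat B$ is a Brownian motion in the filtration of $\xi$ [16]. Duncan's theorem [17] gives
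$$J:=I(Z;\xi_{[0,r]})=\frac12\int_0^r\mathrm{mmse}(u)\,du. \tag{4}$$
For each switching time $t\in[0,r]$, set
$$\tilde X_t=\frac1\rho\left(\frac{\xi_t}{1+t}+\int_t^r\frac{d\hat B_u}{1+u}\right).$$

*Domination.* The integral is Gaussian, independent of $\xi_t$, with variance $\frac1{1+t}-\frac1{1+r}$ per coordinate. Thus $\tilde X_t$ has the same law as $\alpha Z+\beta G$, where $G$ is a standard Gaussian vector independent of $Z$, and
$$\alpha^2+\beta^2=\frac1{\rho^2}\left(\frac{t^2+t}{(1+t)^2}+\frac1{1+t}-\frac1{1+r}\right)=1 .$$
The function $\phi(z)=EU(\alpha z+\beta G)$ belongs to $\mathcal F$ and satisfies $E\phi(X)=EU(X)$. By the hypothesis, Cauchy–Schwarz and (2),
$$EU(\tilde X_t)=E\phi(Z)\le E\phi(X_A)\le EU(X)+\eta. \tag{5}$$

*Correlation.* We have $d\hat B_u=(Z-\hat Z_u)\,du+dB_u$ and $E\langle Z,Z-\hat Z_u\rangle=\mathrm{mmse}(u)$. Since $s/\rho=1+r$,
$$sE\langle\tilde X_t,Z\rangle=(1+r)\left(\frac{kt}{1+t}+\int_t^r\frac{\mathrm{mmse}(u)}{1+u}\,du\right). \tag{6}$$

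*Cancellation.* Draw an independent switching time $\tau\in[0,r]$ with
$$P(\tau\le u)=\frac{1+u}{2(1+r)}\quad(0\le u<r),\qquad P(\tau=r)=\frac12 .$$
Averaged over $t=\tau$, the integral term of (6) contributes exactly $J$, by (4). The other term contributes
$$k(1+r)\int_0^r\frac{P(\tau>u)}{(1+u)^2}\,du=k\left(r-\tfrac12\ln(1+r)\right)=\frac{sk}2,$$
by (1). Hence some fixed $t$ satisfies $sE\langle\tilde X_t,Z\rangle\ge J+sk/2$.

*Conclusion.* Apply the Gibbs variational inequality to (3), using the conditional law of $Z$ given $\tilde X_t$. Since $I(Z;\tilde X_t)\le J$,
$$\begin{aligned}EU(\tilde X_t)&\ge\tfrac n2\ln\tfrac s{2\pi}+sE\langle\tilde X_t,Z\rangle-\tfrac{sk}2-EV(Z)+h(Z)-J\\&\ge\tfrac n2\ln\tfrac s{2\pi}-EV(Z)+h(Z).\end{aligned}$$
Combine this with (5) and $EW_V(X)=sn/2-EU(X)$. The lemma follows because $\frac{sn}2-\frac n2\ln\frac s{2\pi}=h_0+\kappa n$. ∎

### Proof of Theorem 1

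Fix $\lambda>0$ and any test channel with finite $I(X;\hat X\mid q)$ and finite distortion. For each value of $q$, apply Lemmas 1 and 2 with $A=\mathbb R^n$, $Y=\hat X$ and $V=\lambda V_q$. Averaging over $q$ gives
$$EW_{\lambda V_q}(X)\le I(X;\hat X\mid q)+\lambda E\,d+\kappa n .$$

Now consider the test channel
$$p(y\mid x,q)=\mu(y)\exp\left(W_{\lambda V_q}(x)-\lambda V_q(x-y)\right).$$
Its mutual information $I(X,q;Y)$ is at most $E\ln(p/\mu)$. For this channel, therefore, $I(X,q;Y)+\lambda E\,d\le EW_{\lambda V_q}(X)$. It follows that
$$\inf_D\,[R_{\rm ENC}(D)+\lambda D]\le\inf_D\,[R_{\rm BOTH}(D)+\lambda D]+\kappa n\qquad\text{for all }\lambda>0.$$

Both functions are convex and nonincreasing. By Legendre duality, the lower semicontinuous hull of $R_{\rm ENC}$ is at most $R_{\rm BOTH}+\kappa n$. The hull is thus finite on $(D_{\min},\infty)$, so it equals $R_{\rm ENC}$ there. ∎

### Proof of Theorem 2

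Throughout, $n$ is large in terms of $\delta$. Let
$$\mathcal S=\{x:\big||x|^2-n\big|\le\Delta\},\qquad \mathcal B=\{x:|x|^2\le n+\Delta\}.$$
Then
$$\gamma(\mathcal S^c)\le\frac{2n}{\Delta^2},\qquad |\ln\gamma+h_0|\le\frac\Delta2\ \text{ on }\mathcal S,\qquad \operatorname{vol}\mathcal B\le e^{h_0+\Delta/2}. \tag{7}$$

**Step 1: The random-coding exponent.** Let $K$ be $(M,\delta)$-feasible with codebook $C'$. Then $K$ contains the centered ball of radius $\delta/M$. Otherwise it would lie in a slab whose translates all have Gaussian measure below $\delta/M$.

Put $K_0=\frac n{n+1}(K\cap\mathcal B)$. By convexity,
$$z\in K_0,\quad|u|\le\frac{\delta}{(n+1)M}\quad\Longrightarrow\quad z+u\in K. \tag{8}$$

Let $A=(C'+K)\cap\mathcal S$. Then $\gamma(A)\ge\delta/2$ and $h(X_A)\ge h_0-\Delta/2+\ln(\delta/2)$. Let $Y$ be the first point of $C'$ with $X_A-Y\in K$, so that $I(X_A;Y)\le\ln M$.

The vector $Z$ of Lemma 1 lies in $K\cap\mathcal B$ almost surely. Scaling it by $\frac n{n+1}$ preserves the hypothesis of Lemma 2 and lowers its entropy by at most 1. Take $V=0$ on $K_0$ and $V=\infty$ elsewhere, and write $W=W_V$. Lemma 2 gives
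$$L:=EW(X)\le\ln M+\kappa n+\Delta. \tag{9}$$

**Step 2: A small family of weights.** Let $\mathcal F_0$ consist of the members of $\mathcal F$ with mean zero under $\gamma$. We claim there is a set $\mathcal V\subset\mathcal F_0$ with $\ln|\mathcal V|\le e^\Delta$ such that every $w\in\mathcal F_0$ has some $v\in\mathcal V$ with
$$E|\nabla w(X)-\nabla v(X)|^2\le5s^2\sqrt{n\ln n}. \tag{10}$$

Let $m=\lceil\sqrt{n/\ln n}\rceil$, and expand $\nabla w$ in Hermite polynomials. Since $E\|\nabla^2w\|_{\rm HS}^2\le s^2n$, the terms of degree at least $m$ have total squared $L^2(\gamma)$ norm at most $s^2n/m$.

The remaining part lies in a ball of radius $s\sqrt n$, in a space of dimension at most $(n+1)^m$. Partition this ball into at most $(1+4\sqrt m)^{(n+1)^m}$ pieces of diameter at most $s\sqrt{n/m}$. Choose one member of $\mathcal F_0$ for each piece that is attained. Two functions assigned to the same piece have gradients at squared distance at most $(1+4)s^2n/m$. This proves the claim.

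**Step 3: Expansion of the codebook.** For $v\in\mathcal F_0$, define
$$p_v(z)=\int\gamma(x)e^{v(x)}\mu(x-z)\,dx,\qquad g_v(x,z)=\frac{\gamma(x)e^{v(x)}}{p_v(z)},$$
$$Q_v(x\mid z)=g_v(x,z)\mu(x-z),\qquad\sigma_v(x)=\int_{\mathcal B}Q_v(x\mid z)\,dz .$$
Here $Q_v(\cdot\mid z)$ is a probability density, so $\int\sigma_v=\operatorname{vol}\mathcal B$.

Fix $M$ and $v\in\mathcal V$. Set $\theta(x,z)=\sqrt{g_v(x,z)}$ if
$$x,z\in\mathcal B,\qquad\sigma_v(x)\le e^{2\Delta},\qquad g_v(x,z)\le N,$$
and set $\theta=0$ otherwise. Define operators on $L^2(\mathcal B)$ by
$$(T_yb)(x)=\theta(x,x-y)\,b(x-y).$$
The products $T_yT_y^*$ and $T_y^*T_y$ act as multiplication by $\theta(x,x-y)^2$ and $\theta(z+y,z)^2$, respectively. Consequently,
$$\|T_y\|\le\sqrt N,\qquad\int T_yT_y^*\,d\mu(y)\preceq e^{2\Delta}I,\qquad\int T_y^*T_y\,d\mu(y)\preceq I. \tag{11}$$

Tile $\mathbb R^n$ by cubes of diameter $\delta/((n+1)M)$, and let $\Gamma_y$ be the cube containing $y$. Let $\bar T_i$ be the $\mu$-average of $T_y$ over $y\in\Gamma_{c_i}$. Its kernel is
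$$\theta(x,z)\,\mu(x-z)\,\mathbf 1\{x-z\in\Gamma_{c_i}\}/\mu(\Gamma_{c_i}).$$
Thus $\bar T=E\bar T_i$ has kernel $\theta(x,z)\mu(x-z)$.

By Jensen's inequality, the bounds (11) also hold for $\|\bar T_i\|$, $E\bar T_i\bar T_i^*$ and $E\bar T_i^*\bar T_i$. Moreover,
$$E\|\bar T_i\|_{\rm HS}^2\le\operatorname{vol}(\mathcal B)\sup_{y\in2\mathcal B}\frac{\mu(y)}{\mu(\Gamma_y)}\le e^{O(n\ln(nM/\delta))}\le\exp(e^\Delta).$$

We use the intrinsic-dimension matrix Bernstein inequality [18, Thm. 7.3.1] in the following form. Let $S_i$ be independent and centered, with $\|S_i\|\le\ell$. Suppose $\sum ES_iS_i^*$ and $\sum ES_i^*S_i$ have norm at most $\nu$ and trace at most $\nu'$. Then for $t\ge\sqrt\nu+\ell/3$,
$$P\left(\Big\|\sum S_i\Big\|>t\right)\le8\left(1+\frac{\nu'}\nu\right)\exp\left(-\frac{t^2/2}{\nu+\ell t/3}\right).$$
This extends to Hilbert–Schmidt operators by passing to increasing finite-dimensional compressions.

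Take $S_i=\bar T_i-\bar T$, $\ell=2\sqrt N$, $\nu=Ne^{2\Delta}$ and $t=\sqrt Ne^{2\Delta}$. The exponent is $-0.3e^{2\Delta}$. A union bound shows that, with probability at least $1-\exp(-e^\Delta)$,
$$\Big\|\sum_{i=1}^N(\bar T_i-\bar T)\Big\|\le\sqrt Ne^{2\Delta}\qquad\text{for all }v\in\mathcal V\text{ and all }M\le\exp(e^{\sqrt n}). \tag{12}$$
This event does not involve $K$. We assume from now on that it occurs.

**Step 4: Typical pairs.** Return to $K$. Let $w=W-L\in\mathcal F_0$, and choose $v\in\mathcal V$ satisfying (10). Consider the joint density
$$P(x,z)=\gamma(x)e^{W(x)}\mu(x-z)\mathbf 1_{K_0}(z).$$
Its marginals are $\gamma(x)$ and $\pi(z)=e^Lp_w(z)\mathbf 1_{K_0}(z)$. The conditional density of $x$ given $z$ is $Q_w$.

The Hessian of $-\ln Q_v(\cdot\mid z)$ is $(1+s)I-\nabla^2v\succeq I$. The Bakry–Émery logarithmic Sobolev inequality [19] therefore gives
$$\int Q_w\ln\frac{Q_w}{Q_v}\,dx\le\frac12\int Q_w|\nabla w-\nabla v|^2\,dx$$
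for each $z$. Average over $z\sim\pi$ and use (10). The negative part of a log-likelihood ratio has mean at most $1/e$, so
$$E_P\left|\ln(Q_w/Q_v)\right|\le\tfrac52s^2\sqrt{n\ln n}+1 .$$

Let $\mathcal G$ be the set of pairs $(x,z)\in\mathcal S\times K_0$ satisfying
$$|v(x)|,\ |w(x)|,\ \left|\ln\frac{Q_w}{Q_v}\right|\le\Delta,\qquad\sigma_v(x)\le e^{2\Delta},\qquad\pi(z)\ge e^{-h_0-3\Delta/2}.$$
By (7) and $\int\sigma_v=\operatorname{vol}\mathcal B$, each of the last two conditions fails on $\mathcal S\times K_0$ with probability at most $e^{-\Delta}$. Using (2) and Markov's inequality for the others,
$$P(\mathcal G^c)\le\frac{(2+2s^2)n}{\Delta^2}+\frac{\frac52s^2\sqrt{n\ln n}+1}\Delta+2e^{-\Delta}\le\frac\delta2 .$$

On $\mathcal G$ we have
$$\frac{p_v}{p_w}=\frac{Q_w}{Q_v}e^{v-w}\le e^{3\Delta},\qquad g_v\le e^\Delta g_w=\frac{\gamma\,e^{\Delta+w+L}}{\pi}\le e^{L+4\Delta}\le N .$$
In particular, $\theta=\sqrt{g_v}$ on $\mathcal G$.

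**Step 5: Covering.** Suppose the uncovered set $\Omega=(C_M+K)^c$ has $\gamma(\Omega)>\delta$. Define
$$a(x)=\sqrt{\gamma(x)e^{v(x)}}\ \mathbf 1\{x\in\Omega\cap\mathcal B,\ v(x)\le\Delta\},$$
$$b(z)=\sqrt{p_v(z)}\ \mathbf 1\{z\in K_0,\ p_v(z)\le e^{3\Delta}p_w(z)\}.$$
Then $\|a\|^2\le e^\Delta$ and $\|b\|^2\le e^{3\Delta-L}$.

If $y\in\Gamma_{c_i}$ and $x-y\in K_0$, then $x\in c_i+K$ by (8), so $a(x)=0$. Hence $\langle a,\bar T_ib\rangle=0$ for every $i\le N$.

On the other hand, for $(x,z)\in\mathcal G$ with $x\in\Omega$,
$$a(x)\theta(x,z)b(z)\mu(x-z)=P(x,z)e^{v(x)-w(x)-L}\ge P(x,z)e^{-L-2\Delta}.$$
These pairs have probability at least $\delta/2$, and the left side is nonnegative everywhere. Thus $\langle a,\bar Tb\rangle\ge\frac\delta2e^{-L-2\Delta}$. Now (12) gives
$$N\,\frac\delta2\,e^{-L-2\Delta}\le\sqrt N\,e^{2\Delta}\,\|a\|\,\|b\|\le\sqrt N\,e^{4\Delta-L/2}.$$
By (9), this implies $N\le4\delta^{-2}Me^{\kappa n+13\Delta}$, contradicting the definition of $N$. ∎

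### Proof of Corollary 1

Suppose $C'$ has at most $M$ points and mean distortion $D$. By Markov's inequality, the ball $\{z:\|z\|^2\le D/(1-\delta)\}$ is $(M,\delta)$-feasible. So $C_M$ meets this distortion level except on an event of probability at most $\delta$.

On that event, use the codeword $0$. By Cauchy–Schwarz and the equivalence of moments of Gaussian seminorms, this contributes at most $\sqrt{\delta E\|X\|^4}=O(\sqrt\delta)E\|X\|^2$. ∎

### Proof of Theorem 3

Put $\beta_*=2(1-\rho)$, and define $\omega=0.18\ldots$ by $\omega+(1-\omega)\beta_*=1/s$. Let $m=\lfloor\omega n\rfloor$, and fix a small $D>0$.

For an $m$-dimensional subspace $H$, write $z'$ and $z''$ for the projections of $z$ on $H$ and $H^\perp$. Set
$$K_H=\{z:|z'|^2\le mD,\ |z''|^2\le(1+D)(n-m)\}.$$
Quantizing only $X'$ and applying the Gaussian rate-distortion theorem shows that $K_H$ is $(\lceil e^{nR}\rceil,1-o(1))$-feasible for $R=\frac\omega2\ln(1/D)+D$.

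Choose $H$ uniformly at random. Call $X$ *typical* if both $|X'|^2/m$ and $|X''|^2/(n-m)$ lie in $[1-D,1+D]$. This has probability $1-o(1)$. For a fixed codeword $y$, we bound the probability that $X$ is typical and $X-y\in K_H$.

Put $\alpha=|y'|^2/m$ and $\beta=|y''|^2/(n-m)$. The event requires $\alpha=1+O(\sqrt D)$ and $\beta\le4(1+D)$. By the law of cosines, it also confines the directions of $X'$ and $X''$ to spherical caps. A cap of angle $\vartheta\le\pi/2$ in $\mathbb R^j$ has measure at most $(\sin\vartheta)^{j-1}$. Given $H$, the event therefore has probability at most
$$\left(\frac D{1-D}\right)^{(m-1)/2}\left(1-\frac\beta4+3D\right)_+^{(n-m-1)/2}.$$

The ratio $|y'|^2/|y|^2$ has the $\mathrm{Beta}(\frac m2,\frac{n-m}2)$ distribution. Uniformly over the relevant range of $(\alpha,\beta)$, its density is at most
$$\left(\frac{\alpha^\omega\beta^{1-\omega}}{\omega\alpha+(1-\omega)\beta}+o(1)\right)^{n/2}.$$
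Multiplying and integrating, the probability is at most $\exp\left(-n\left[R+\frac12\min\Phi-o(1)\right]\right)$, uniformly in $y$. Here $o(1)$ vanishes as $n\to\infty$ and then $D\to0$, and
$$\Phi(\beta)=\ln\big(\omega+(1-\omega)\beta\big)-(1-\omega)\ln\big(\beta(1-\beta/4)\big),\qquad0<\beta<4 .$$

The function $\Phi$ is convex in $\ln\beta$. It is stationary at $\beta_*$, because
$$s\beta_*=\frac{2\rho}{1+\rho}=1-\frac{\beta_*}{4-\beta_*}.$$
Also $\beta_*(1-\beta_*/4)=1/(1+r)$. By the definition of $\omega$ and (1),
$$s-1=(1-\omega)s(2\rho-1)=(1-\omega)(2r-s)=(1-\omega)\ln(1+r).$$
Hence $\min\Phi=s-1-\ln s=2\kappa$.

For $D$ small enough, a union bound over the $e^{n(R+\kappa')}$ codewords gives $E_H\,\gamma(C_n+K_H)\to0$. Some choice of $H$ does at least as well as this average. ∎

### Proof of Theorem 4

*Lower bound.* Let $C$ have at most $2^{n-5}/\epsilon$ points, and let $t$ be the radius of a ball of volume $4\epsilon$. This ball contains a cube of side $2t/\sqrt n$. Hence $2t\le4^{1/n}n^{-3/2}$ and $(1-2t)^n\ge1/2$.

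Choose $x$ uniformly in $[t,1-t]^n$, and put
$$K_x=\{z:|z|\le t,\ |\langle z,c-x\rangle|<|c-x|^2\text{ for all }c\in C\}.$$
This set is symmetric and convex, and $x+K_x$ is a subset of $[0,1]^n$ that avoids $C$.

A point $z$ with $|z|\le t$ is excluded only if some $c-x$ lies in one of the two balls having $[0,z]$ or $[0,-z]$ as a diameter. This has probability at most $|C|\cdot2\cdot2^{-n}4\epsilon\cdot2\le1/2$. Thus $E\operatorname{vol}K_x\ge2\epsilon$.

*Upper bound.* We use two facts.

- For a probability measure and a class of sets of VC dimension $d$, some $O(d\eta^{-1}\ln(2/\eta))$ points meet every set in the class of measure at least $\eta$ [20].
- Polytopes in $\mathbb R^n$ with at most $k$ vertices have VC dimension at most $8n^2k\log_2k$ [21].

Let $K\subset[0,1]^n$ be convex with volume at least $\epsilon$. Let $\psi(x)$ be the least fraction of its volume in a closed half-space containing $x$. Since $K\cap(2x-K)$ is symmetric about $x$, the classical averaging identity for these regions gives
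$$\int_K\psi\ge\frac1{2\operatorname{vol}K}\int\operatorname{vol}\big(K\cap(2x-K)\big)\,dx=2^{-n-1}\operatorname{vol}K .$$
Splitting the values of $\psi$ dyadically, we find $j\in\{1,\dots,n+2\}$ with
$$\operatorname{vol}\{\psi\ge2^{-j}\}\ge\epsilon_j:=\frac{2^{j-n-3}\epsilon}{n+2}.$$

Following Naszódi [22], apply the first fact to half-spaces and the uniform measure on $K$, with $\eta=2^{-j}$. This gives $O(n^22^j)$ points of $K$. By the separation theorem, their convex hull contains $\{\psi\ge2^{-j}\}$.

So $K$ contains a polytope of volume at least $\epsilon_j$ from a class of VC dimension $O(n^52^j)$, and this class does not depend on $K$. By the first fact again, all such polytopes in the cube are met by
$$O\big(n^52^j\epsilon_j^{-1}\ln(2/\epsilon_j)\big)=O\big(n^72^n\epsilon^{-1}\ln(1/\epsilon)\big)$$
points. Taking the union over $j$ completes the proof. ∎

## References

[1] E. Martinian, G. W. Wornell and R. Zamir, "Source coding with distortion side information at the encoder," arXiv:cs/0408062, 2004.

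[2] E. Martinian, G. W. Wornell and R. Zamir, "Source coding with distortion side information," *IEEE Trans. Inform. Theory*, vol. 54, 2008.

[3] A. Harbuzova, O. Ordentlich and Y. Polyanskiy, "Price of metric universality in vector quantization is at most 0.11 bit," arXiv:2602.05790, 2026.

[4] A. Mahmood and A. B. Wagner, "Lossy compression with universal distortion," arXiv:2110.07022.

[5] N. Merhav, "D-semifaithful codes that are universal over both memoryless sources and distortion measures," arXiv:2203.03305.

[6] I. Kontoyiannis and R. Zamir, "Mismatched codebooks and the role of entropy-coding in lossy data compression," arXiv:cs/0511009.

[7] S. Har-Peled and M. Jones, "A note on stabbing convex bodies with points, lines, and flats," arXiv:2007.09874.

[8] J. P. M. Schalkwijk and T. Kailath, "A coding scheme for additive noise channels with feedback I," *IEEE Trans. Inform. Theory*, vol. 12, 1966.

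[9] R. Eldan, "Thin shell implies spectral gap up to polylog via a stochastic localization scheme," *Geom. Funct. Anal.*, vol. 23, 2013.

[10] M. Fathi, N. Gozlan and M. Prod'homme, "A proof of the Caffarelli contraction theorem via entropic regularization," arXiv:1904.06053.

[11] N. Alon and Y. Roichman, "Random Cayley graphs and expanders," *Random Structures Algorithms*, vol. 5, 1994.

[12] Z. Landau and A. Russell, "Random Cayley graphs are expanders: a simple proof of the Alon–Roichman theorem," *Electron. J. Combin.*, vol. 11, 2004.

[13] A. Klivans, R. O'Donnell and R. Servedio, "Learning geometric concepts via Gaussian surface area," *Proc. FOCS*, 2008.

[14] C. Villani, *Optimal Transport: Old and New*. Springer, 2009.

[15] R. J. McCann, "A convexity principle for interacting gases," *Adv. Math.*, vol. 128, 1997.

[16] R. S. Liptser and A. N. Shiryaev, *Statistics of Random Processes I*. Springer, 2001.

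[17] T. E. Duncan, "On the calculation of mutual information," *SIAM J. Appl. Math.*, vol. 19, 1970.

[18] J. A. Tropp, "An introduction to matrix concentration inequalities," *Found. Trends Mach. Learn.*, vol. 8, 2015.

[19] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*. Springer, 2014.

[20] D. Haussler and E. Welzl, "ε-nets and simplex range queries," *Discrete Comput. Geom.*, vol. 2, 1987.

[21] A. Kupavskii, "The VC-dimension of k-vertex d-polytopes," arXiv:2004.04841.

[22] M. Naszódi, "Approximating a convex body by a polytope using the epsilon-net theorem," *Discrete Comput. Geom.*, vol. 61, 2019.
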